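\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{Cor}{Corollary}
\newtheorem{Prop}{Proposition}
\newtheorem{Prob}{Problem}
\theoremstyle{definition}
\newtheorem{Def}{Definition}
\newtheorem{Not}{Notation}
\newtheorem{Ex}{Example}
\theoremstyle{remark}
\newtheorem{Rem}{Remark}

\newcommand{\bC}{\mathbb C}
\newcommand{\bR}{\mathbb R}
\newcommand{\Ran}{\bR_{\mathrm{an},\exp}}
\newcommand{\cC}{\mathcal C}
\newcommand{\cB}{\mathcal B}
\newcommand{\ph}{\varphi}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\re}{Re}
\numberwithin{equation}{section}

\begin{document}

\title[Algebraic Cauchy transforms of positive measures]{Algebraic Cauchy transforms of positive measures: finiteness and characterization}
\author{Claude}
\date{Autonomous unpublished manuscript}

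\thanks{2020 Mathematics Subject Classification: 31A05, 31B05, 30C15, 03C64, 34M60}

\begin{abstract}
Consider a positive measure in $\bC$ whose Cauchy transform satisfies an algebraic equation $P(z,w)=0$ almost everywhere. We show, with no genericity assumption, that it is carried by finitely many points and analytic arcs, whose number is bounded in terms of the degree of $P$ alone. We give a necessary and sufficient condition for a branch of $P$ at $\infty$ to be the Cauchy transform of such a measure, and prove that the equations of given degree having such a branch form a finite union of real-analytic manifolds. This answers, for positive measures, a question of Borcea, B{\o}gvad and Shapiro. The finiteness statements come from a theorem valid in every dimension: the subharmonic functions on $\bR^n$ whose gradient is almost everywhere algebraic of bounded degree form one family definable in an o-minimal structure. It follows that, for polynomials satisfying linear differential equations of bounded order and degree, every limiting root distribution lies on a graph of bounded complexity.
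\end{abstract}

\maketitle

\tableofcontents

\section{Introduction and main results}

This paper is about positive measures whose Cauchy transform is an algebraic function almost everywhere in the plane. Such measures arise as limits of the root distributions of polynomial solutions to linear differential equations. We determine their structure and characterize the algebraic equations for which they exist.

\begin{Not}
Let $Alg(k,d)$ be the set of non-zero complex polynomials $P(z,w)$ of degree at most $k$ in $w$ and at most $d$ in $z$. Let $Z=Z(P)$ be the set of zeros of the leading coefficient and of the discriminant, with respect to $w$, of the square-free part of $P$. Outside $Z$ the distinct roots of $P(z,w)=0$ are locally holomorphic in $z$, and we call them {\em branches}. A {\em primitive} is a germ $H$ of a real harmonic function at a point of $\bC\setminus Z$ such that $2\partial H/\partial z$ is a branch.

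The {\em Cauchy transform} of a finite positive measure $\mu$ on $\bC$ is
$$C_\mu(z)=\int\frac{d\mu(\zeta)}{z-\zeta}.$$
It equals $2\partial u/\partial z$ for a subharmonic function $u$ with $\Delta u=2\pi\mu$, called a {\em potential} of $\mu$. We say that $\mu$ is a {\em $P$-measure} if $P(z,C_\mu(z))=0$ almost everywhere in $\bC$.

A branch $f(z)=z^{-1}+O(z^{-2})$ holomorphic at $\infty$ is a {\em positive Cauchy transform} if $f=C_\mu$ near $\infty$ for some compactly supported $P$-measure $\mu$. Such a measure has mass one. Let $PAlg(k,d)$ be the set of those $P\in Alg(k,d)$ which have a branch of this kind.
\end{Not}

Borcea, B{\o}gvad and Shapiro \cite{BBS} obtained positive Cauchy transforms from the eigenpolynomials of the spectral pencils $\sum_{i=0}^kQ_i(z)\lambda^{k-i}d^i/dz^i$ with $\deg Q_i\le i$. They raised the following question, see \cite[Problem 2 and \S 7]{BBS}.

\begin{Prob}\label{pb:main}
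Which algebraic germs are positive Cauchy transforms, and what kind of set is $PAlg(k,d)$?
\end{Prob}

We impose the equation in the whole plane, as in \cite{BS}. Agreement near $\infty$ alone is no restriction, since by \cite[Theorem 1]{BS} every germ $z^{-1}+O(z^{-2})$ is the Cauchy transform of some compactly supported probability measure.

Our first result describes all $P$-measures.

\begin{Theorem}\label{th:arcs}
For all $k$ and $d$ there is a number $N=N(k,d)$ such that, for every $P\in Alg(k,d)$, every $P$-measure $\mu$ has the following properties.
\begin{itemize}
\item[(A)] The support of $\mu$ is a disjoint union of at most $N$ points and at most $N$ real-analytic arcs. Its complement has at most $N$ components.
\item[(B)] On the two sides of each arc $C_\mu$ coincides with two different branches $A_+$ and $A_-$, and $\re\,((A_+-A_-)\,dz)=0$ along the arc.
\item[(C)] The measure $\mu$ is the sum of the measures $|A_+-A_-|\,|dz|/2\pi$ on the arcs and of point masses at zeros of the leading coefficient of $P$.
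\end{itemize}
\end{Theorem}

\begin{Rem}
For the measures coming from spectral pencils, the local form of (B) and (C) was obtained in \cite{BBS} outside a real-analytic exceptional set, using \cite{BB}. Bj\"ork, Borcea and B{\o}gvad \cite{BBB} showed that the support of a compactly supported $P$-measure consists of analytic arcs if it is known beforehand to have zero area. The same hypothesis appears in the recent paper \cite{Sh}. Theorem~\ref{th:arcs} needs neither restriction, but its main point is that $N$ depends neither on $P$ nor on $\mu$.
\end{Rem}

We turn to Problem~\ref{pb:main}. Fix a branch $f(z)=z^{-1}+O(z^{-2})$ and write $D_r=\{|z|<r\}$. If $Z\subset D_r$, then $f$ is holomorphic for $|z|\ge r$. It equals $2\partial h/\partial z$ there for a unique harmonic function $h=\log|z|+O(|z|^{-1})$.

\begin{Def}
A continuous function $\ph$ has a {\em contact} at $z_0\notin Z$ if $\ph-H$ has a local minimum at $z_0$ for some primitive $H$. A {\em barrier} in a disk $D_R\supset Z$ is a continuous function $\ph:\overline D_R\to(-\infty,+\infty]$ which is infinite exactly on $Z$ and has no contact in $D_R\setminus Z$.
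\end{Def}

\begin{Theorem}\label{th:crit}
The branch $f$ is a positive Cauchy transform if and only if there are $r<R$ with $Z\subset D_r$ such that every barrier $\ph$ in $D_R$ satisfies
\begin{equation}\label{eq:min}
\min_{|z|=r}(\ph-h)\ \ge\ \min_{|z|=R}(\ph-h).
\end{equation}
More precisely, if $f=C_\mu$ near $\infty$ for a $P$-measure supported in $\overline D_r$, then \eqref{eq:min} holds for all $R>r$. Conversely, if \eqref{eq:min} holds for some $r<R$, then
\begin{equation}\label{eq:inf}
u(z)=\inf\{\ph(z):\ \ph \text{ is a barrier in } D_R,\ \ph\ge h \text{ on } |z|=R\},\qquad z\in D_R\setminus Z,
\end{equation}
extends to the potential of a $P$-measure, with $u=h$ for $|z|\ge R$. It is the largest potential with these properties.
\end{Theorem}

Thus either \eqref{eq:inf} produces a measure, or a single function $\ph$ certifies that there is none in $\overline D_r$. The condition refers only to the differential $w\,dz$ on the curve $P=0$, and no system of cuts has to be guessed.

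\begin{Not}
The structure $\Ran$ is the smallest class of subsets of the spaces $\bR^n$ which contains the semialgebraic sets, the graph of $\exp$ and the graphs of analytic functions restricted to compact boxes, and which is closed under Boolean operations, products and projections. Its members are called {\em definable}. A family of sets is definable if its members are the fibers of one definable set, and functions are treated through their graphs. This structure is o-minimal and has analytic cell decomposition \cite{DM}. In particular, each member of a definable family is a union of a uniformly bounded number of connected real-analytic manifolds.
\end{Not}

\begin{Theorem}\label{th:strata}
The set $Alg(k,d)$ is a finite disjoint union of connected definable real-analytic manifolds with the following properties.
\begin{itemize}
\item[(i)] $PAlg(k,d)$ is the union of some of these manifolds.
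\item[(ii)] As $\mu$ runs over the compactly supported $P$-measures of mass one, the pair $(\bC,\supp\mu)$ takes finitely many homeomorphism types. The list of these types depends only on the manifold containing $P$.
\end{itemize}
\end{Theorem}

In particular, the supports of the limiting measures in \cite{BBS} have only finitely many topological types for each order $k$.

Theorems~\ref{th:arcs} and~\ref{th:strata} are consequences of the next result, which holds in every dimension and does not involve complex analysis.

\begin{Theorem}\label{th:main}
Let $(\Lambda_\tau)$ be a semialgebraic family of subsets of $\bR^n\times\bR^n$, $n\ge2$, each of dimension at most $n$. Then the pairs $(\tau,u)$, where $u$ is a subharmonic function on $\bR^n$ and
$$(x,\nabla u(x))\in\Lambda_\tau\quad\text{for almost all }x,$$
form a definable family.
\end{Theorem}

Nothing is assumed about the sets on which the gradient takes its different possible values. The theorem says that all solutions depend on finitely many parameters and are real-analytic outside a bounded number of analytic submanifolds of positive codimension. It applies to Newtonian potentials with algebraic field, to plurisubharmonic functions with algebraic differential, and to planar measures whose Cauchy transform is only real-algebraic.

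The proof has two steps. Locally there are finitely many functions $H_i$ whose gradients are the possible values of $\nabla u$. We first show that at every point one of the functions $H_i+c$ touches $u$ from below. We then show, by induction on the dimension, that a function with this property can use only a bounded number of constants $c$.

Finally we return to differential equations. The {\em root-counting measure} of a polynomial of degree $m$ gives mass $1/m$ to each root, counted with multiplicity.

\begin{Cor}\label{cor:ode}
Let $p_m$ be polynomials of degrees $m\to\infty$. Assume that each $p_m$ satisfies some non-trivial equation
$$\sum_{i=0}^kQ_{m,i}(z)\,p_m^{(i)}(z)=0,\qquad \deg Q_{m,i}\le d,$$
with $k$ and $d$ fixed. Then every vague limit of the root-counting measures along a subsequence is a $P$-measure for some $P\in Alg(k,d)$, and so has properties {\rm (A)--(C)}.
\end{Cor}

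The coefficients may depend on $m$ in any way. Hence the corollary covers all pencils of \cite{BBS}, of general type or not, Heine--Stieltjes polynomials of any order, and hypergeometric polynomials with varying parameters, each after an arbitrary affine rescaling.

\medskip
The two steps described above are carried out in \S\ref{sec:local} and \S\ref{sec:count}. In \S\ref{sec:proofs} we deduce Theorems~\ref{th:main}, \ref{th:arcs} and~\ref{th:strata}. Theorem~\ref{th:crit} is proved in \S\ref{sec:crit} and Corollary~\ref{cor:ode} in \S\ref{sec:ode}. In \S\ref{sec:final} we discuss earlier work and the questions that remain open.

\section{Subharmonic functions with finitely many gradients}\label{sec:local}

\begin{Def}
Let $H=(H_1,\ldots,H_k)$ be continuous real functions on a subset $M$ of a Euclidean space. A continuous function $u:M\to\bR$ is {\em $H$-convex} if every point of $M$ is a local minimum point, relative to $M$, of one of the functions $u-H_i$.
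\end{Def}

This property is preserved by restriction to subsets and by homeomorphic changes of variables. The aim of this section is to prove the following.

\begin{Prop}\label{pr:local}
Let $H_1,\ldots,H_k$ be $C^2$ functions on an open set $G\subset\bR^n$ whose gradients are pairwise distinct at every point. If $u$ is subharmonic in $G$ and $\nabla u\in\{\nabla H_1,\ldots,\nabla H_k\}$ almost everywhere, then $u$ is $H$-convex.
\end{Prop}

In the plane, Bergkvist and Rullg{\aa}rd \cite{BR} and Borcea and B{\o}gvad \cite{BB} observed that the region where an extreme value of the gradient is taken is invariant under a cone of translations. Their proof uses the complex logarithm. We get this invariance in all dimensions from an iteration of De Giorgi's type.

\begin{Lemma}\label{lm:gap}
Let $v$ be a Lipschitz subharmonic function in a ball $B\subset\bR^n$ with center $x_0$, let $e$ be a unit vector, and let $c>0$. Assume that at almost every point either $\nabla v=0$ or $\partial_ev\ge c$. Assume also that $\nabla v=0$ on a set of positive measure in every neighborhood of $x_0$. Then $v$ has a local minimum at $x_0$.
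\end{Lemma}

\begin{proof}
Let $L>c$ be a Lipschitz constant of $v$ and put $\kappa=c/L$. If $|y-e|<\kappa$, then $\nabla v\cdot y\ge0$ almost everywhere. Hence $v$ is non-decreasing in all directions of the open convex cone $K$ generated by these vectors $y$.

We claim that $v$ is constant near any point $a$ at which it is differentiable with $\nabla v(a)=0$. Replacing $v$ by $v(a+\eps x)/\eps$ does not change $c$ and $L$. So we may assume that $v$ is defined in the unit ball and that its oscillation there is as small as we wish. Let $\omega(\rho)$ be the oscillation of $v$ on the ball $B_\rho$ of radius $\rho$ about the origin, and let $\frac12\le\rho<\rho+2\delta\le1$.

For $x\in B_\rho$ the value $v(x)$ lies between the means of $v$ over the two balls of radius $\kappa\delta/2$ centered at $x\pm\delta e/2$. These balls lie in $B_{\rho+\delta}$. We apply in turn the Poincar\'e inequality, the bound $|\nabla v|\le|\nabla v|^2/c$, and the Caccioppoli inequality for the non-negative subharmonic function $v-\inf_{B_{\rho+2\delta}} v$. This gives
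$$\omega(\rho)\le C\delta^{-n}\int_{B_{\rho+\delta}}|\nabla v|\le C'\delta^{-n}\int_{B_{\rho+\delta}}|\nabla v|^2\le C''\delta^{-n-2}\,\omega(\rho+2\delta)^2,$$
with constants depending only on $n$, $c$ and $L$. Thus the numbers $\omega_j=\omega(\frac12+2^{-j-1})$ satisfy $\omega_{j+1}\le C_1b^j\omega_j^2$, where $b=2^{n+2}$. If $\omega_0\le1/(C_1b)$, induction gives $\omega_j\le b^{-j}/(C_1b)$. Hence $\omega(\frac12)=0$, which proves the claim.

For such a point $a$ we have $v\le v(a)$ on the convex open set $B\cap(a-K)$, with equality near $a$. By the maximum principle $v\equiv v(a)$ on this set. By Rademacher's theorem and the hypothesis, such points $a$ accumulate at $x_0$. Therefore $v\equiv v(x_0)$ on $B\cap(x_0-K)$. Every $x$ near $x_0$ can be moved into this set along the direction $-e$, so $v(x)\ge v(x_0)$.
\end{proof}

The next lemma is needed only when the possible values of $\nabla u$ are not gradients of harmonic functions.

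\begin{Lemma}\label{lm:abc}
Let $u$ be subharmonic and let $A$ be a $C^1$ vector field. At almost every point of the set $\{\nabla u=A\}$ the matrix $DA$ is symmetric, and its trace is the density of the absolutely continuous part of $\Delta u$.
\end{Lemma}

\begin{proof}
Alberti, Bianchini and Crippa \cite{ABC} proved that the convolution of a finite measure on $\bR^n$ with a kernel which is smooth off the origin and homogeneous of degree $1-n$ is $L^1$-differentiable almost everywhere. By the Riesz representation this applies to $V=\nabla u$. So for almost every $x$ the fields $y\mapsto(V(x+\rho y)-V(x))/\rho$ converge in $L^1_{loc}$, as $\rho\to0$, to a linear field $y\mapsto Sy$.

These fields are gradients, so $S$ is symmetric. Their divergences are rescalings of the measure $\Delta u$. By Lebesgue's differentiation theorem, the trace of $S$ is therefore the stated density for almost every $x$. Finally, $S=DA(x)$ if $x$ is a density point of $\{V=A\}$ lying in this set.
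\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:local}]
The function $u$ is locally Lipschitz, since its gradient is locally bounded. Fix $x_0\in G$ and put $E_i=\{\nabla u=\nabla H_i\}$. Discard the indices for which $E_i$ has measure zero in some neighborhood of $x_0$. Choose a unit vector $e$ such that the remaining numbers $\partial_eH_i(x_0)$ are distinct, and let $\partial_eH_1(x_0)$ be the smallest.

In a small ball about $x_0$ the function $w=u-H_1$ satisfies $\nabla w=0$ on $E_1$, and $\partial_ew\ge c>0$ almost everywhere outside $E_1$. If $H_1$ is harmonic, Lemma~\ref{lm:gap} applies to $w$. In general, Lemma~\ref{lm:abc} shows that the measure $\Delta w$ dominates the function equal to $\Delta(H_i-H_1)$ on $E_i$. This function is bounded and vanishes on $E_1$, so $\Delta w\ge-\lambda|\nabla w|^2$ for some $\lambda>0$. Then $v=\exp(\lambda w)$ is subharmonic, and Lemma~\ref{lm:gap} applies to $v$. In both cases $w$ has a local minimum at $x_0$.
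\end{proof}

\section{Counting the pieces of an $H$-convex function}\label{sec:count}

In this section we use only the general properties of o-minimal structures: $C^2$ cell decomposition, dimension theory and uniform finiteness in families \cite{vdD}.

\begin{Prop}\label{pr:count}
Consider a definable family of tuples $(M;H_1,\ldots,H_k)$, where the $H_i$ are continuous functions on $M$. There is a number $N$ with the following property. For every member of the family and every $H$-convex function $u$ on $M$, one can choose at most $N$ functions $H_i+c$, $c\in\bR$, such that at each point of $M$ the function $u$ equals one of them. Moreover, all these functions $u$ belong to one definable family.
\end{Prop}

We call a number {\em bounded} if it has a bound depending only on the given family. We call a set or a function {\em tame} if it belongs to a definable family depending only on the given family.

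The last assertion of the proposition follows from the first. Indeed, split $M$ into a bounded number of cells, on each of which any two of the chosen functions are either identical or nowhere equal. Since cells are connected and $u$ is continuous, $u$ coincides on each cell with one of these functions. Hence $u$ is tame.

A function on a convex set is {\em semiconvex} if it becomes convex after adding a multiple of $|x|^2$. A continuous function is semiconvex if at each point it is touched from below, locally, by a $C^2$ function, with a uniform bound on the second derivatives. This follows from the fact that a continuous function with a local supporting hyperplane at each point is convex.

\begin{Lemma}\label{lm:1d}
Let $w$ be semiconvex on an interval, and let $\sigma_1,\ldots,\sigma_k$ be continuous functions such that each $\sigma_i-\sigma_j$ is everywhere positive, everywhere negative or identically zero. If $w'\in\{\sigma_1,\ldots,\sigma_k\}$ almost everywhere, then the interval splits into at most $k$ subintervals, in the interior of each of which $w'$ equals a single $\sigma_i$. From left to right these $\sigma_i$ occur in increasing order.
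\end{Lemma}

\begin{proof}
We may assume that $\sigma_1<\ldots<\sigma_k$. Near any point the ranges of the $\sigma_i$ are separated by positive gaps, while $w'(x_2)\ge w'(x_1)-C(x_2-x_1)$ for $x_1<x_2$. Hence the index $i$ for which $w'=\sigma_i$ is locally non-decreasing, and therefore non-decreasing.
\end{proof}

We prove Proposition~\ref{pr:count} by induction on the largest dimension $n$ of the sets $M$. The case $n=0$ is trivial. In the decompositions below, pieces of dimension less than $n$ are covered by the induction hypothesis and will be ignored.

\medskip\noindent
{\bf Reduction to a cube.}
By cell decomposition we may assume that $M$ is a connected open subset of $\bR^n$, that the $H_i$ are $C^2$, and that each $\nabla(H_i-H_j)$ vanishes either everywhere or nowhere. After deleting repetitions, the gradients are pairwise distinct at every point.

A non-zero vector is orthogonal to at most $n-1$ of the vectors $(1,s,\ldots,s^{n-1})$, $s=1,\ldots,nk^2$. So $M$ is covered by a bounded number of tame open sets on each of which, after a linear change of variables, the derivatives of the $H_i$ in the last variable are pairwise distinct. Write the variables as $(t,x,y)$ with $t\in\bR^{n-2}$; if $n=1$ there is only $y$. After a further cylindrical decomposition and renumbering, $M$ is an open cell on which
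\begin{equation}\label{eq:signs}
\begin{gathered}
\partial_yH_1<\ldots<\partial_yH_k,\\
\text{each Jacobian }\ \frac{\partial(H_j-H_i,\,H_l-H_i)}{\partial(x,y)}\ \text{ has constant sign $+$, $-$ or $0$.}
\end{gathered}
\end{equation}

An open cell is mapped onto the open unit cube by a definable triangular $C^2$ diffeomorphism with positive diagonal derivatives. This preserves \eqref{eq:signs}. We exhaust the open cube by the closed cubes $[\eps,1-\eps]^n$, treating $\eps$ as one more parameter of the family. We shall show that on such a closed cube $u$ is covered by the functions $H_i+c$ with which it agrees on some non-empty open set, and that their number is bounded independently of $\eps$. This suffices. After rescaling we may thus work on $Q=[0,1]^n$, with all hypotheses valid in a neighborhood of $Q$.

\medskip\noindent
{\bf Vertical segments.}
Being $H$-convex, $u$ is semiconvex near $Q$. Wherever $u$ has a derivative along a line, this derivative equals that of some $H_i$. Let $b=(t,x)$ be a point of the base. By Lemma~\ref{lm:1d}, the vertical segment over $b$ splits into non-degenerate closed intervals $I_i(b)$, arranged in increasing order of $i$, such that $u-H_i$ is constant on $I_i(b)$. Some indices may be missing.

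Let $c_i(b)$ be the minimum of $u-H_i$ on the segment. It is continuous in $b$. If $I_i(b)$ exists, the minimum is attained exactly on $I_i(b)$, and we say that the {\em pair} $(i,c_i(b))$ is {\em present} over $b$. If the index $i$ is missing, the minimum is attained at a single point. This point separates the intervals with smaller indices from those with larger ones, and may be an end of the segment.

\medskip\noindent
{\em Claim.} The presence of a pair $(i,c)$ is an open condition on $b$, and the endpoints of $I_i(b)$ are continuous on the set where the pair is present.

\medskip
Indeed, let $p$ be an interior point of $I_i(b)$. Then $\partial_yu(p)$ exists and equals $\partial_yH_i(p)$. By semiconvexity, the $y$-components of all subgradients of $u$ at nearby points are close to this number. By \eqref{eq:signs} these points can be local minima of $u-H_j$ only for $j=i$. So $\nabla u=\nabla H_i$ almost everywhere near $p$, and $u=H_i+c$ near $p$. Thus interior points of $I_i(b)$ persist when $b$ varies. On the other hand, $I_i(b)$ is the zero set of the continuous function $u-H_i-c$ on the segment, so it is upper semicontinuous in $b$. This proves the claim.

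In particular only countably many pairs are ever present, and they are the pairs whose number we have to bound. For $n=1$ there are at most $k$ of them. From now on $n\ge2$.

\medskip\noindent
{\bf Plane sections.}
Fix $t$ and omit it from the notation.

\begin{Lemma}\label{lm:sweep}
A bounded number of points divides $[0,1]$ into open intervals, over each of which the set of present pairs does not depend on $x$.
\end{Lemma}

\begin{proof}
We use the following observation twice.

\smallskip
$(*)$ Let $g$ be a $C^1$ function on an open interval such that $g(x)$ is always the lower endpoint of the interval of some present pair $\pi(x)$. Assume that for each index $j$ occurring in $\pi$, the function $x\mapsto(u-H_j)(x,g(x))$ is differentiable, with derivative vanishing either everywhere or nowhere. Then $\pi$ is constant.

\smallskip
To see this, let $\pi(x_0)=(j,c)$. This pair is present near $x_0$, so $(u-H_j)(x,g(x))\ge c$ there, with equality at $x_0$. The derivative vanishes at $x_0$, and hence identically. Thus $g(x)\in I_j(x)$ near $x_0$. By the Claim, $I_j(x)$ extends above $g(x)$, so $\pi(x)=(j,c)$. This proves $(*)$.

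By o-minimality, divide $[0,1]$ into a bounded number of intervals on which each function $\partial_x(H_i-H_j)(x,0)$ has constant sign. Applying Lemma~\ref{lm:1d} to $u(x,0)$, subdivide so that its derivative is a single $\partial_xH_l(x,0)$ on each interval. Then $(*)$ with $g=0$ shows that the lowest present pair is constant on each interval. In the same way we make the highest present pair constant.

Now suppose that a pair $(i,c)$ is present over all of one of the resulting open intervals $J$, and is not the highest. Let $g(x)<1$ be the upper endpoint of $I_i(x)$. Take $x_0\in J$ and let $(j,c')$ be the next pair above it at $x_0$. This pair is present near $x_0$, so
$$(H_j+c')(x,g(x))\le u(x,g(x))=(H_i+c)(x,g(x)),$$
with equality at $x_0$. Since $\partial_y(H_j-H_i)>0$, the graph of $g$ is touched from above at $x_0$ by a level curve of $H_j-H_i$. These level curves have slope
$$s_{ij}=-\frac{\partial_x(H_j-H_i)}{\partial_y(H_j-H_i)}$$
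and uniformly bounded second derivatives. Hence $-g$ is semiconvex, and almost everywhere $g'(x)=s_{ij}(x,g(x))$ for some $j>i$.

By \eqref{eq:signs}, each difference $s_{ij}-s_{il}$ with $j,l>i$ has constant sign on $Q$. So Lemma~\ref{lm:1d} divides $J$ into at most $k$ intervals, on each of which $g'=s_{il}(x,g)$ for a single $l$. On such an interval, for every $j>i$,
$$\frac d{dx}(u-H_j)(x,g(x))=\frac d{dx}(H_i-H_j)(x,g(x))=\partial_y(H_j-H_i)\,(s_{ij}-s_{il}),$$
and this vanishes everywhere or nowhere. By $(*)$ the pair next above $(i,c)$ is constant. Starting from the lowest pair and repeating this step at most $k$ times, we reach the highest one.
\end{proof}

This finishes the proof for $n=2$.

\medskip\noindent
{\bf From the sections to the cube.}
Let $n\ge3$. For each $t$ choose a division as in Lemma~\ref{lm:sweep}, with at most $s_0$ intervals, and number the intervals from left to right. Let $\cC_s$ be the set of pairs which are present over one of the first $s$ intervals for a set of $t$ of positive outer measure. Since there are countably many pairs, for almost every $t$ all pairs present over the first $s$ intervals belong to $\cC_s$. Since presence is an open condition, every pair that is present anywhere belongs to $\cC_{s_0}$. We show by induction on $s$ that the size of $\cC_s$ is bounded, starting from $\cC_0=\emptyset$.

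Let $Y$ run over the faces $\{y=0\}$, $\{y=1\}$ and the hypersurfaces $\{H_i+c=H_j+c'\}$, where $(i,c),(j,c')\in\cC_s$ and $i\ne j$. By the induction on the dimension, $u$ is tame on each $Y$ and on the face $\{x=0\}$. Denote by $Y_t$ the section of $Y$ at $t$, and let $E\subset Q$ consist of the following points:
\begin{itemize}
\item[(a)] the endpoints of the intervals $I_i(t,0)$;
\item[(b)] the boundary points of $Y_t\cap\{u=H_i+c\}$ relative to $Y_t$, for all $Y$, all $t$ and all $(i,c)\in\cC_s$.
\end{itemize}
The set $E$ is tame, and $u$ is tame on $E$. Each $Y_t$ meets a vertical segment at most once, so $E$ has finitely many points over each $t$. Hence $\dim E\le n-2$.

Take $(l,a)\in\cC_{s+1}\setminus\cC_s$. There is a set of $t$ of positive outer measure for which this pair is present over the $(s+1)$-st interval but over no earlier one, while all pairs present over the earlier intervals lie in $\cC_s$. Fix such a $t$ and let $x_*$ be the left end of the $(s+1)$-st interval. By continuity $c_l(t,x_*)=a$. So $u-H_l=a$ at some point $p$ which is an endpoint of one of the intervals $I_i(t,x_*)$. We claim that $p\in E$.

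If $s=0$, then $x_*=0$ and $p$ is of type (a). Let $s>0$. The pairs present over $(t,x_*)$ are also present over the $s$-th interval. Hence they lie in $\cC_s$, and $l$ is not among their indices. Suppose first that $p$ is the common endpoint of the intervals of two of them, $(i,c)$ and $(j,c')$, with $i<l<j$. Then $p$ lies on $Y=\{H_i+c=H_j+c'\}$ and $u(p)=H_i(p)+c$. For $x$ slightly larger than $x_*$ all three pairs are present, so $I_i(t,x)$ and $I_j(t,x)$ are disjoint. Therefore $u\ne H_i+c$ at the point of $Y_t$ over $x$, and $p$ is of type (b).

Otherwise $p$ is the lower end of the segment and $l$ is smaller than all present indices, or $p$ is the upper end and $l$ is larger than all of them. The same argument then applies, with $Y$ the corresponding face and $(i,c)$ the lowest or the highest pair.

Consequently the definable set $\{p\in E:(u-H_l)(p)=a\}$ projects onto a set of positive measure in the $t$-space, and so has dimension $n-2$. A tame function on a tame set of dimension at most $n-2$ has only a bounded number of level sets of dimension $n-2$. Hence the size of $\cC_{s+1}$ is bounded, and Proposition~\ref{pr:count} is proved. \qed

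\section{Proof of Theorems~\ref{th:main}, \ref{th:arcs} and~\ref{th:strata}}\label{sec:proofs}

We need the following theorem of Comte, Lion and Rolin \cite{CLR}. In a globally subanalytic family of sets, the volume of a member, where it is finite, is a polynomial in globally subanalytic functions of the parameters and their logarithms. In particular, an absolutely convergent integral of a semialgebraic function with parameters is definable in $\Ran$ as a function of the parameters.

\begin{proof}[Proof of Theorem~\ref{th:main}]
Take a cylindrical decomposition of $\bR^n\times\bR^n$ into analytic semialgebraic cells compatible with $\Lambda_\tau$. The number and the complexity of the cells can be bounded independently of $\tau$. Since $\dim\Lambda_\tau\le n$, over each open cell $T$ of the first factor the set $\Lambda_\tau$ consists of the disjoint graphs of finitely many analytic semialgebraic vector fields $A_i$.

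Let $u$ be a solution. If $DA_i$ is not identically symmetric on $T$, then by analyticity it is symmetric only on a null set. In that case $\{\nabla u=A_i\}$ is a null set by Lemma~\ref{lm:abc}, and we discard $A_i$. The cell $T$ is the image of an open cube under an analytic semialgebraic diffeomorphism. Integrating along the images of the segments issuing from the center of the cube, we write each remaining field as $A_i=\nabla H_i$. By \cite{CLR}, the tuples consisting of $T$ and the $H_i$ belong to one definable family.

By Proposition~\ref{pr:local}, $u$ is $H$-convex on $T$. By Proposition~\ref{pr:count}, the restriction of $u$ to the union $O$ of the open cells belongs to a definable family depending only on $(\Lambda_\tau)$. The complement of $O$ is a null set and $u$ is subharmonic, so
$$u(x)=\limsup_{O\ni y\to x}u(y)\qquad\text{for all }x\in\bR^n.$$
Thus all solutions belong to one definable family of functions with values in $[-\infty,\infty)$.

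It remains to single out the solutions in this family by definable conditions. A function $u\not\equiv-\infty$ is subharmonic if and only if it is upper semicontinuous and every quadratic polynomial $q$ touching it locally from above satisfies $\Delta q\ge0$, see \cite[\S 3.2]{Ho}. A definable set is null if and only if it has empty interior. So the inclusion holds almost everywhere if and only if, on a dense set of points $x$, the function $u$ is differentiable with $(x,\nabla u(x))\in\Lambda_\tau$. All these conditions are expressed by first-order formulas.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:arcs}]
Apply Theorem~\ref{th:main} to the sets $\Lambda_P=\{(z,p):P(z,p_1-ip_2)=0\}$, $P\in Alg(k,d)$. The potentials $u$ of all $P$-measures lie in one definable family. The support of $\mu$ is the complement of the set of points near which $u$ is $C^2$ and $\Delta u=0$. So the supports and their complements also lie in definable families.

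A definable function is $C^1$ on a dense open set. On this set, away from $Z$, the function $2\partial u/\partial z$ is locally a branch, so $u$ is harmonic. Hence $\supp\mu$ has dimension at most one, and analytic cell decomposition gives (A). Removing a bounded number of points from the arcs, we may assume that they avoid $Z$ and that near each point of an arc the support consists of that arc alone.

Near such a point $u$ is Lipschitz, and on the two sides of the arc it equals primitives $H_+$ and $H_-$ of branches $A_+$ and $A_-$. By continuity $H_+=H_-$ on the arc. If the two branches were the same, $u$ would be harmonic there. This proves (B). The jump of the normal derivative of $u$ has modulus $|\nabla(H_+-H_-)|=|A_+-A_-|$, and its sign is fixed by $\mu\ge0$. The rest of $\mu$ is carried by finitely many points. There is no point mass where the leading coefficient of $P$ is non-zero, since the roots are bounded near such a point and $u$ is Lipschitz. This proves (C).
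\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:strata}]
In the family just used, keep the pairs $(P,u)$ for which $u$ is harmonic outside some disk and $2z\,\partial u/\partial z\to1$ as $z\to\infty$. These conditions are definable. By Liouville's theorem they single out the potentials of the compactly supported $P$-measures of mass one. Let $S$ be the parameter set of the resulting family. Its image in $Alg(k,d)$ is $PAlg(k,d)$.

By the trivialization theorem \cite[Ch.~9]{vdD}, $S$ is a finite union of definable sets on each of which the homeomorphism type of $(\bC,\supp\mu)$ is constant. An analytic cell decomposition of $Alg(k,d)$ compatible with the images of these sets has the required properties.
\end{proof}

The same two propositions settle the local question studied in \cite{BB,BBB}, also at points where the gradients coincide or are collinear.

\begin{Cor}\label{cor:local}
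Let $H_1,\ldots,H_k$ be real-analytic in a domain of $\bR^n$. Let $u$ be subharmonic there, with $\nabla u\in\{\nabla H_1,\ldots,\nabla H_k\}$ almost everywhere. Then every point has a neighborhood on which $u$ is a continuous selection from finitely many functions $H_i+c$.
\end{Cor}

\begin{proof}
We may assume that no $H_i-H_j$ with $i\ne j$ is constant. In a small ball the $H_i$ are definable, and their gradients are pairwise distinct on a dense open definable subset $M$. Apply Propositions~\ref{pr:local} and~\ref{pr:count} to $M$. Since $u$ is locally Lipschitz, the conclusion extends to the whole ball by continuity.
\end{proof}

\section{The minimum principle: proof of Theorem~\ref{th:crit}}\label{sec:crit}

\noindent
{\bf Necessity.}
Let $v$ be the potential of a $P$-measure with $v=h$ for $|z|\ge R$, and let $\ph$ be a barrier in $D_R$. The upper semicontinuous function $v-\ph$ attains its maximum on $\overline D_R$ at a point $z_0\notin Z$. By Proposition~\ref{pr:local}, $v-H$ has a local minimum at $z_0$ for some primitive $H$. If $z_0$ were in $D_R$, then $\ph-H=(\ph-v)+(v-H)$ would also have a local minimum there, which is excluded. Hence
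\begin{equation}\label{eq:comp}
v-\ph\le\max_{|z|=R}(h-\ph)\qquad\text{in }\overline D_R.
\end{equation}
If the measure is supported in $\overline D_r$, then $v=h$ for $|z|\ge r$, because $v$ is continuous off $Z$. In this case \eqref{eq:comp} gives \eqref{eq:min}.

\medskip\noindent
{\bf The lower envelope of the barriers.}
Assume \eqref{eq:min}. We follow Perron's method, in the form used for viscosity solutions \cite{Is}. Let $\cB$ be the set of barriers with $\ph\ge h$ on $|z|=R$, and define $u$ by \eqref{eq:inf}. A contact of the minimum of two functions is a contact of one of them, so $\cB$ is closed under finite minima.

A $C^2$ function with negative Laplacian has no contacts. Let $h_0$ be the Poisson integral of $h|_{|z|=R}$ and let $G$ be the Green function of $D_R$. Then
$$h_0(z)+\eps(R^2-|z|^2)+\eps\sum_{a\in Z}G(z,a)$$
belongs to $\cB$ for every $\eps>0$. Hence $u$ is upper semicontinuous and $u\le h_0$ on $D_R\setminus Z$. By \eqref{eq:min}, $u\ge h$ on $|z|=r$.

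\begin{Lemma}\label{lm:bump}
Let $z_0\in D_R\setminus Z$ and $u(z_0)>-\infty$. If $\psi$ is continuous and has no contacts in a neighborhood of $z_0$, then $u-\psi$ does not have a strict local maximum at $z_0$.
\end{Lemma}

\begin{proof}
Suppose that it does, and normalize $\psi(z_0)=u(z_0)$. For a small closed disk $B$ about $z_0$ and some $\eta>0$ we have $u<\psi-\eta$ on $\partial B$. Since $\partial B$ is compact and $\cB$ is closed under finite minima, there is $\ph\in\cB$ with $\ph<\psi-\eta$ on $\partial B$. Replace $\ph$ inside $B$ by $\min(\ph,\psi-\eta)$. The result belongs to $\cB$ and is smaller than $u$ at $z_0$, a contradiction.
\end{proof}

We apply the lemma to three kinds of functions $\psi$.

First, suppose that a $C^2$ function $q$ touches $u$ from above at $z_0$. Then $\Delta q(z_0)\ge0$, since otherwise $\psi=q+|z-z_0|^4$ contradicts the lemma. So $u$ is subharmonic in $D_R\setminus Z$. Being bounded above, it extends subharmonically across $Z$.

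Second, take $z_1$ and $\rho$ such that the closed disk $|z-z_1|\le2\rho$ lies in $D_R\setminus Z$, and let $L$ exceed the moduli of all branches on it. Let $\beta$ be a smooth convex function on $[0,2\rho)$ which equals $Ls$ for $s\le\rho$ and tends to $+\infty$ at $2\rho$. The function $u(z)-\beta(|z-z_1|)$ attains a finite maximum at some point $z_0$. If $z_0\ne z_1$, then $\psi=\beta(|z-z_1|)+|z-z_0|^4$ has too large a gradient near $z_0$ to have contacts, and this contradicts the lemma. Hence $u(z)\le u(z_1)+L|z-z_1|$ for $|z-z_1|\le\rho$. So $u$ is locally Lipschitz in $D_R\setminus Z$.

Third, let $u$ be differentiable at $z_0\in D_R\setminus Z$, and suppose that $\nabla u(z_0)$ is not the gradient of a primitive at $z_0$. For small $\eps>0$ the function $\psi=\nabla u(z_0)\cdot(z-z_0)+\eps|z-z_0|$ has no contacts near $z_0$, again contradicting the lemma. Therefore $P(z,2\partial u/\partial z)=0$ almost everywhere in $D_R$.

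\medskip\noindent
{\bf Gluing.}
Let $U$ be equal to $u$ for $|z|\le r$, to $\max(u,h)$ for $r<|z|<R$, and to $h$ for $|z|\ge R$. We have $u\ge h$ on the inner circle and $\limsup u\le h$ at the outer one, so $U$ is subharmonic in $\bC$. Almost everywhere its gradient is that of $u$ or that of $h$. Since $U=h$ near $\infty$, it is the potential of a $P$-measure with Cauchy transform $f$ near $\infty$.

By \eqref{eq:comp}, every potential $v$ of a $P$-measure with $v=h$ for $|z|\ge R$ satisfies $v\le u$ in $D_R\setminus Z$. Taking $v=U$ gives $U=u$ there, and so $U$ is the largest such potential. \qed

\section{Roots of polynomial solutions: proof of Corollary~\ref{cor:ode}}\label{sec:ode}

Let the root-counting measures $\mu_m$ converge vaguely to $\mu$ along a subsequence. The kernel $1/z$ is the sum of a continuous function vanishing at $\infty$ and a function of arbitrarily small $L^1$ norm. Hence $C_{\mu_m}\to C_\mu$ in $L^1_{loc}$.

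Let $\zeta_1,\ldots,\zeta_m$ be the roots of $p_m$, and put
$$a_\nu=\frac1{m(z-\zeta_\nu)},\qquad \pi_l=\sum_{\nu=1}^m a_\nu^l.$$
Then $\pi_1=C_{\mu_m}$. For $l\ge2$ the exponent $3/(2l)$ is less than one, so on any compact set $K$
$$\int_K|\pi_l|^{3/(2l)}\le\sum_{\nu=1}^m\int_K|a_\nu|^{3/2}\le C_K\,m^{-1/2}.$$
Thus $\pi_l\to0$ locally in measure for $l\ge2$.

The ratio $p_m^{(i)}/(m^ip_m)$ is $i!$ times the $i$-th elementary symmetric function of the $a_\nu$. By Newton's identities it equals $\pi_1^i$ plus a fixed polynomial in $\pi_1,\ldots,\pi_i$, each term of which contains some $\pi_l$ with $l\ge2$. Therefore
\begin{equation}\label{eq:powers}
\frac{p_m^{(i)}}{m^ip_m}\longrightarrow C_\mu^{\,i}\qquad\text{locally in measure},\qquad i=0,\ldots,k.
\end{equation}

Multiply the differential equation by a constant so that the coefficient vector of $P_m(z,w)=\sum_im^iQ_{m,i}(z)w^i$ has norm one. Along a further subsequence $P_m$ converges to some $P\in Alg(k,d)$. Dividing the equation by $p_m$ and using \eqref{eq:powers}, we get $P(z,C_\mu)=0$ almost everywhere. Theorem~\ref{th:arcs} now applies. \qed

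\section{Final remarks and problems}\label{sec:final}

The study of $P$-measures of higher degree began with \cite{BR}, where the equation is $Q(z)w^k=1$ and the support is a tree. Holst and Shapiro \cite{HS} treated the equations $Q(z)w^k=V(z)$ arising from higher Heine--Stieltjes polynomials. For $k=2$ the subject belongs to the theory of quadratic differentials and critical measures, see \cite{MFR}. The existence problem was studied by B{\o}gvad and Shapiro \cite{BS} for two special classes of equations, and Shapiro \cite{Sh} introduced a variational obstruction and constructed further examples. The counting in \S\ref{sec:count} is in the spirit of Khovanskii's Rolle theorem \cite{Kh}, with $H$-convexity playing the role of the non-spiralling condition.

We close with some comments and open questions.

\medskip\noindent
{\bf 1. Mother bodies.}
Let $\mu$ be a compactly supported $P$-measure. The density in (C) is integrable, so at an endpoint of an arc the Puiseux exponents of $A_+-A_-$ exceed $-1$. The arc therefore lies on a level set of the real part of a convergent Puiseux series, and its closure is semianalytic. Hence $\mu$ is a positive mother body in the sense of \cite{BS,Sh}, and Theorem~\ref{th:crit} is also a criterion for the existence of a positive mother body.

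\medskip\noindent
{\bf 2. Signed measures.}
The question in \cite{BBS} was also asked for real signed measures. We have not answered that part, and the finiteness results fail for it.

\begin{Ex}
Take a nowhere dense compact set $F\subset\bC$ of positive area. In its complement choose a bounded sequence of disjoint closed squares with sides parallel to the axes, with summable side lengths, accumulating at every point of $F$. Let $u$ be the distance to the complement of their union. Then $\Delta u/2\pi$ is a finite signed measure whose Cauchy transform satisfies $w(w^4-1)=0$ almost everywhere. Its support contains $F$.
\end{Ex}

\begin{Prob}
Find an analogue of Theorem~\ref{th:crit} for signed measures.
\end{Prob}

\noindent
{\bf 3. Effective versions.}
Our proof gives no useful value of $N(k,d)$. It shows that $PAlg(k,d)$ is defined by one first-order formula involving real parts of abelian integrals, but it does not give explicit equations for the manifolds in Theorem~\ref{th:strata}.

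\begin{Prob}
Is $N(k,d)$ bounded by a polynomial in $k$ and $d$? Which relations between abelian integrals define the boundary of $PAlg(k,d)$?
\end{Prob}

\noindent
{\bf 4. Selection of the limit.}
An equation may have many $P$-measures with the same germ at $\infty$. For example, the uniform probability measure on any circle centered at the origin satisfies $w(zw-1)=0$. Corollary~\ref{cor:ode} describes every possible limit of the root-counting measures. It does not say which of them a given sequence of polynomials selects, nor that the whole sequence converges.

\end{document}
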